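\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\db{\mathsf{D^b}}
\def\ds{\mathsf{D_{sg}}}
\def\kb{\mathsf{K^b}}
\def\fmod{\operatorname{\mathsf{mod}}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\Hom{\mathsf{Hom}}
\def\End{\mathsf{End}}
\def\lHom{\underline{\mathsf{Hom}}}
\def\Ext{\mathsf{Ext}}
\def\Tor{\mathsf{Tor}}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\ann{\operatorname{\mathsf{ann}}}
\def\gr{\operatorname{\mathsf{gr}}}
\def\spec{\operatorname{\mathsf{Spec}}}
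\def\sing{\operatorname{\mathsf{Sing}}}
\def\ssupp{\mathsf{SSupp}}
\def\syz{\Omega}
\def\sig{\sigma}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\V{\mathsf{V}}
\def\XX{\mathsf{X}}
\def\ZZ{\mathsf{Z}}
\def\ZB{\overline{\mathsf{Z}}}
\def\EH{\widehat{E}}

\title[Centers of singularity categories]{Centers of singularity categories and the invariance of singular loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsui asked whether singularly equivalent commutative noetherian rings have homeomorphic singular loci.
We prove that they do as soon as one of the two loci is closed, and that this hypothesis cannot be removed.
Away from characteristic two, the singularity category even determines the seminormalization of the singular locus and, for excellent rings containing a field, its multiplicities.
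On the other hand, it does not determine the reduced scheme structure.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a commutative noetherian ring.
Following Buchweitz \cite{Buc}, one attaches to $R$ its {\it singularity category}
$$
\ds(R):=\db(\fmod R)/\kb(\proj R),
$$
and calls two rings {\it singularly equivalent} when there is a triangle equivalence between their singularity categories.
The category $\ds(R)$ vanishes exactly when the singular locus $\sing R$ is empty.
Matsui asked whether it always remembers the space $\sing R$.

\begin{ques}[{\cite[Question 1.1]{Mat1}}]\label{ques}
Do singularly equivalent commutative noetherian rings have homeomorphic singular loci?
\end{ques}

The main theorem of \cite{Mat1} gives a positive answer for local rings whose localizations at non-maximal primes are hypersurfaces, provided that the rings are Gorenstein, or Cohen--Macaulay with quasi-decomposable maximal ideal.
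The proof rests on classifications of thick subcategories, and this approach was developed further in \cite{MT,Mat2}.
By other methods, Liu and Zeng \cite{LZ} showed that the {\it dimension} of the singular locus of a Gorenstein affine algebra in characteristic zero is determined by the {\it dg enhancement} of $\ds(R)$.
Chen and Zeng \cite{CZ} recovered the reduced singular locus from $\ds(R)$ within the class of Gorenstein abelian quotient singularities in characteristic zero.

Our first theorem places no restriction on the singularities and uses no enhancement.

\begin{thm}[Theorem \ref{maintop}]\label{introtop}
Let $R$ and $S$ be singularly equivalent commutative noetherian rings.
Then there is an isomorphism of partially ordered sets $\varphi:\sing R\to\sing S$ such that $R_\p$ and $S_{\varphi(\p)}$ are singularly equivalent for every $\p\in\sing R$.
If one of the two singular loci is closed, then so is the other, and $\varphi$ is a homeomorphism.
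\end{thm}

The singular locus is closed for all excellent rings, hence for complete local rings and for algebras essentially of finite type over a field or over $\mathbb{Z}$.
Closedness is also implicit in the argument of \cite{Mat1}; see Remark \ref{sober}.
Without it, the answer to Question \ref{ques} is negative; see Example \ref{nonclosed}.

Matsui also raised the problem of recovering the scheme structure of the singular locus, and treated the hypersurfaces of types $(\mathsf{A}_\infty)$ and $(\mathsf{D}_\infty)$.
Whenever $\sing R$ is closed, we give it the reduced scheme structure.
A large part of this structure is invariant.

\begin{thm}[Corollary \ref{sn} and Theorem \ref{mult}]\label{introsch}
In Theorem \ref{introtop}, assume that the singular loci are closed.
\begin{enumerate}[\rm(1)]
\item
The schemes $\sing R$ and $\sing S$ have isomorphic absolute weak normalizations.
If $2$ is invertible in $R$, then they have isomorphic seminormalizations.
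\item
Suppose that $R$ and $S$ are excellent and contain fields of characteristic different from $2$.
Then $\varphi$ preserves the multiplicities of the local rings of the singular loci.
If $\sing R$ is a regular scheme, then $\sing R\cong\sing S$ as schemes.
\end{enumerate}
\end{thm}

One might expect that the two schemes are always isomorphic. This is false.

\begin{thm}[Theorem \ref{strict} and Example \ref{345}]\label{introex}
Over every field $k$ there are singularly equivalent finitely generated commutative algebras $R$ and $S$ with
$$
\sing R\cong\spec k[t^3,t^4]\quad\mbox{and}\quad\sing S\cong\spec k[t^3,t^4,t^5].
$$
\end{thm}

In place of thick subcategories, we use the {\it center} of $\ds(R)$.
Supports defined by central ring actions come from Benson, Iyengar and Krause \cite{BIK}.
Centers modulo nilpotents were used to recover structure sheaves from derived categories in \cite{Rou,Mat3}, and their dg counterpart is the tool of \cite{LZ}.
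The main new point is that the spectrum of the center has only one relevant point over each singular prime.
We deduce this from the Poincar\'e--Birkhoff--Witt theorem for the homotopy Lie algebra, whose use in stable cohomology goes back to \cite{Mar,AV}.

Section 2 sets up the support theory attached to the center.
Section 3 describes how central elements act on the residue field of a local ring.
Theorems \ref{introtop}, \ref{introsch} and \ref{introex} are proved in Sections 4, 5 and 6, respectively.

In what follows, $R$ and $S$ are commutative noetherian rings, $\kappa(\p)$ is the residue field at a prime $\p$, and $\Sigma$ and $\syz$ denote shift and syzygy.
Over a local ring, syzygies are taken in minimal free resolutions.
A local ring is a {\it hypersurface} if its completion is a regular local ring modulo one element.

\section{The support theory attached to the center}
Let $\T$ be an essentially small triangulated category.

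\begin{dfn}
\begin{enumerate}[\rm(1)]
\item
The {\it center} $\ZZ(\T)$ is the commutative ring of natural transformations $z:\mathrm{id}_\T\to\mathrm{id}_\T$ such that $z_{\Sigma M}=\Sigma z_M$ for all $M$.
\item
For $M\in\T$, put $\ann M:=\{z\in\ZZ(\T)\mid z_M=0\}$ and $\sig(M):=\V(\ann M)\subseteq\spec\ZZ(\T)$.
\item
Put $\XX(\T):=\bigcup_{M\in\T}\sig(M)$ and $\ZB(\T):=\ZZ(\T)/\bigcap_{P\in\XX(\T)}P$.
\end{enumerate}
\end{dfn}

A triangle equivalence $F:\T\to\T'$ induces an isomorphism of centers which carries $\ann M$ to $\ann F(M)$.
Hence it identifies all of these data for $\T$ and $\T'$.

\begin{lem}\label{supp}
\begin{enumerate}[\rm(1)]
\item
One has $\sig(\Sigma M)=\sig(M)$, and $\sig(M)\subseteq\sig(L)\cup\sig(N)$ for each triangle $L\to M\to N\to\Sigma L$.
\item
Assume that every endomorphism of $M$ is integral over $\ZZ(\T)$.
If $z\in\ZZ(\T)$ and $C$ is a cone of $z_M$, then $\sig(M)\cap\V(z)\subseteq\sig(C)$.
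\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion is clear.
If $z_N=0$, then $z_M$ factors through $L\to M$.
Therefore $\ann L\cdot\ann N\subseteq\ann M$.

(2) Let $P\in\sig(M)\cap\V(z)$ and $s\in\ann C$.
The composite of $s_M$ with $M\to C$ is zero, so $s_M=z_Mg$ for some $g\in\End_\T(M)$.
Take an equation $g^n+a_1g^{n-1}+\cdots+a_n=0$ with $a_i\in\ZZ(\T)$, and multiply it by $z^n$.
We get
$$
s^n+a_1zs^{n-1}+\cdots+a_nz^n\in\ann M\subseteq P.
$$
As $z\in P$, it follows that $s\in P$.
\end{proof}

We now specialize to $\T=\ds(R)$.
Every object is isomorphic to a shift of a finitely generated module, and for finitely generated modules $M,N$ one has
\begin{equation}\label{colim}
\Hom_{\ds(R)}(M,N)\cong\varinjlim_n\lHom_R(\syz^nM,\syz^nN),
\end{equation}
compatibly with composition; see \cite{KV} and \cite[Section 3]{Bel}.
Here $\lHom$ denotes homomorphisms modulo those factoring through a projective module.
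The {\it singular support} $\ssupp_R(M)$ is the set of primes $\p$ with $M_\p\not\cong0$ in $\ds(R_\p)$; it is contained in $\sing R$.
The natural homomorphism $R\to\ZZ(\ds(R))$ gives a continuous map
$$
\pi:\spec\ZZ(\ds(R))\to\spec R.
$$
For Gorenstein local rings, the second assertion below is proved in \cite[Section 4]{Mat1}.

\begin{lem}\label{basic}
Let $M,N\in\ds(R)$ and $\p\in\spec R$.
\begin{enumerate}[\rm(1)]
\item
Every endomorphism of $M$ is integral over $R$.
\item
One has $\Hom_{\ds(R)}(M,N)_\p\cong\Hom_{\ds(R_\p)}(M_\p,N_\p)$.
Localization induces a triangle equivalence $\ds(R)/\X_\p\cong\ds(R_\p)$, where $\X_\p:=\{L\mid\p\notin\ssupp_R(L)\}$.
\item
The set $\ssupp_R(M)$ is closed in $\spec R$, and $\pi$ restricts to a closed surjection $\sig(M)\to\ssupp_R(M)$.
\item
If $\p\in\sing R$, then $\ssupp_R(R/\p)=\V(\p)$.
The singular supports are exactly the closed subsets of $\spec R$ contained in $\sing R$.
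\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{colim}, the endomorphism ring is a direct limit of module-finite $R$-algebras.

(2) The isomorphism follows from \eqref{colim}, as $\lHom$ commutes with localization for finitely generated modules.
Every finitely generated $R_\p$-module is a localization of a finitely generated $R$-module, so the induced functor is dense.
For $s\in R\setminus\p$, the cone of $s$ on any object lies in $\X_\p$, so $s$ acts invertibly on the quotient category.
Each morphism $M_\p\to N_\p$ has the form $f/s$, which proves fullness.
If $f_\p=0$, then $sf=0$ for some $s\notin\p$, which proves faithfulness.

(3) Let $I$ be the preimage of $\ann M$ in $R$.
Applying (2) to the identity of $M$ gives $\ssupp_R(M)=\V(I)$.
By (1), $R/I\subseteq\ZZ(\ds(R))/\ann M$ is an integral extension, so the map on spectra is closed and surjective.

(4) The closed set $\ssupp_R(R/\p)$ lies in $\V(\p)$.
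It contains $\p$, because $\kappa(\p)$ has infinite projective dimension over $R_\p$.
For the last assertion, take finite direct sums of such modules.
\end{proof}

By (2), each element of $\ZZ(\ds(R))$ induces an element of $\ZZ(\ds(R_\p))$, for which we keep the same letter.

\section{Central endomorphisms of the residue field}
In this section $(R,\m,k)$ is a local ring which is not regular.
Consider the graded $k$-algebras
$$
E:=\bigoplus_{i\ge0}\Ext^i_R(k,k),\qquad\EH:=\bigoplus_{i\in\mathbb{Z}}\Hom_{\ds(R)}(k,\Sigma^ik).
$$

We recall the structure of $E$, valid in every characteristic; see \cite[Theorem 10.2.1 and Section 7]{Avr}.
There is a graded subspace $L=\bigoplus_{i\ge1}L^i$ of $E$, the {\it homotopy Lie algebra}, which is closed under graded commutators and under squares of odd elements.
Given an ordered homogeneous basis of $L$, the ordered monomials in which each odd element occurs at most once form a basis of $E$, the {\it PBW basis}.
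Thus the filtration by word length satisfies
$$
\gr E\cong{\textstyle\bigwedge}(L^{\rm odd})\otimes_k\mathsf{Sym}(L^{\rm even}).
$$
In particular, a non-zero element of $L^2$ is a non-zerodivisor in $\gr E$ and in $E$.
The dimension of $L^2$ is the minimal number of relations in a minimal Cohen presentation of $\widehat R$.
So $L^2\neq0$, and $\dim_kL^2\ge2$ unless $R$ is a hypersurface.
If $R$ is a hypersurface, then $\dim_kL^2=1$ and $L^i=0$ for $i\ge3$.

Let $M,M'$ be finitely generated modules and $f:M\to M'$ a morphism in $\ds(R)$.
By \eqref{colim}, $f$ is represented by a homomorphism $\syz^nM\to\syz^nM'$.
For every module $N$ and every $j>n$, this gives a map
$$
f^*:\Ext_R^j(M',N)\to\Ext_R^j(M,N).
$$
For $j\gg0$ these maps are independent of the representative, and compatible with composition and localization.
If $N$ is finitely generated, the image of $f^*(a)$ in $\Hom_{\ds(R)}(M,\Sigma^jN)$ is $a\circ f$.

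The injectivity in the next lemma is due to Martsinkovsky \cite{Mar}.

\begin{lem}\label{nil}
\begin{enumerate}[\rm(1)]
\item
The natural map $E\to\EH$ is injective.
For each $c\in\EH^0$, one has $E^jc\subseteq E^j$ for $j\gg0$.
\item
Let $c\in\EH^0$ be central in $\EH$.
If $x^nc=0$ for some $0\ne x\in L^2$ and some $n$, then $E^jc=0$ for $j\gg0$, and $c$ is nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A homogeneous element $a$ of the kernel factors through a perfect complex $C$.
Since $\Hom_{\db(\fmod R)}(C,\Sigma^jk)=0$ for $j\gg0$, a power of any $x\in L^2$ kills $a$.
Hence $a=0$.
The second assertion holds because $ac=c^*(a)$ for $a\in E^j$ and $j\gg0$.

(2) For $a\in E^j$ with $j\gg0$, we have $ac\in E$ and $x^n(ac)=x^nca=0$.
Thus $ac=0$.
This says that $c^*$ vanishes on $E^j=\Hom_R(\syz^jk,k)$.
So $c$ is represented by an endomorphism $g$ of $\syz^jk$ with image in $\m\,\syz^jk$.
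By the Cayley--Hamilton theorem, $g^r+a_1g^{r-1}+\cdots+a_r=0$ for some $a_i\in\m$.
As $\m\EH=0$, we get $c^r=0$.
\end{proof}

Everything in Sections 4 and 5 depends on the next result.

\begin{thm}\label{key}
Let $c\in\EH^0$ be central in $\EH$.
\begin{enumerate}[\rm(1)]
\item
If $R$ is not a hypersurface, then there is $\lambda\in k$ such that $c-\lambda$ is nilpotent and $E^j(c-\lambda)=0$ for $j\gg0$.
\item
Let $R$ be a hypersurface.
Write $L^2=kx$ and $W:=\{\xi\in L^1\mid[\xi,L^1]=0\}$.
For $n\gg0$, the element $x^nc$ lies in the subalgebra of $E$ generated by $x$ and $W$.
If $\operatorname{char}k\ne2$, then $c-\lambda$ is nilpotent, where $\lambda$ is the coefficient of $x^n$ in $x^nc$.
If $\operatorname{char}k=2$, then $c^2-\lambda$ is nilpotent for some $\lambda\in k$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose a basis of $L$ containing two distinct elements $x,y$ of degree two.
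For $n\gg0$, both $u:=x^nc$ and $v:=y^nc$ belong to $E^{2n}$.
After subtracting a scalar from $c$, we may assume that $x^n$ does not occur in the PBW expansion of $u$.
By Lemma \ref{nil}(2), it is enough to prove that $u=0$.

Since $c$ is central, $uy^n=x^nv$.
Suppose that $u\neq0$.
Then $v\ne0$, and the leading forms $\bar u,\bar v\in\gr E$ satisfy $\bar uy^n=x^n\bar v$.
As $x$ and $y$ are distinct polynomial variables of $\gr E$, the element $\bar u$ is divisible by $x^n$.
Its cohomological degree is $2n$, so it is a non-zero scalar multiple of $x^n$.
This contradicts our assumption on $u$.

(2) Since $L^3=0$, the element $x$ is central in $E$.
Hence so is $u:=x^nc\in E^{2n}$ for $n\gg0$.
Define a symmetric bilinear form $\beta$ on $L^1$ by $[\xi,\eta]=\beta(\xi,\eta)x$; its radical is $W$.
Take a basis $\xi_1,\ldots,\xi_e$ of $L^1$ such that $\xi_{r+1},\ldots,\xi_e$ is a basis of $W$.
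For each $i\le r$, there is $\eta_i\in L^1$ with $\beta(\eta_i,\xi_l)=\delta_{il}$ for all $l$.
The graded derivation $[\eta_i,-]$ kills the PBW monomials not involving $\xi_i$.
In each of the others it replaces $\xi_i$ by $\pm x$.
Since $[\eta_i,u]=0$, no monomial of $u$ involves $\xi_i$.
This proves the first assertion.

If $\operatorname{char}k\ne2$, the subalgebra generated by $x$ and $W$ is $k[x]\otimes\bigwedge W$.
Therefore $u-\lambda x^n=x^n(c-\lambda)$ is nilpotent, say $x^{nm}(c-\lambda)^m=0$.
If $\operatorname{char}k=2$, this subalgebra is commutative, and $\xi^2\in kx$ for $\xi\in W$.
Therefore $u^2=\lambda x^{2n}$ for some $\lambda\in k$, that is, $x^{2n}(c^2-\lambda)=0$.
In both cases Lemma \ref{nil}(2) finishes the proof.
\end{proof}

\section{Reconstruction of the topology}
Let $R$ again be an arbitrary commutative noetherian ring.

\begin{thm}\label{points}
The map $\pi:\XX(\ds(R))\to\sing R$ is bijective, and restricts to a homeomorphism $\sig(M)\to\ssupp_R(M)$ for every $M\in\ds(R)$.
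If $\pi(P)=\p$, then $\kappa(P)=\kappa(\p)$, unless $R_\p$ is a hypersurface of residue characteristic two.
In that case $\kappa(P)^2\subseteq\kappa(\p)$.
\end{thm}

\begin{proof}
Write $\ZZ=\ZZ(\ds(R))$ and fix $\p\in\sing R$.
We first claim that every $P\in\XX(\ds(R))$ lying over $\p$ belongs to $\sig(R/\p)$.
Choose $M$ with $P\in\sig(M)$, and let $K$ be the Koszul complex on a system of generators of $\p$.
The complex $K\otimes_RM$ is obtained from $M$ by taking successive cones of elements of $\p$.
Hence $P\in\sig(K\otimes_RM)$ by Lemmas \ref{supp}(2) and \ref{basic}(1).
The homology of this complex is killed by $\p$, so the complex is built by shifts and extensions from modules $R/\q$ with $\q\supseteq\p$ prime.
By Lemma \ref{supp}(1), $P\in\sig(R/\q)$ for one such $\q$.
Then $\p=\pi(P)$ contains $\q$, so $\q=\p$, as claimed.

Consequently, the points of $\XX(\ds(R))$ over $\p$ are the primes of the $\kappa(\p)$-algebra
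$$
B:=(\ZZ/\ann(R/\p))\otimes_RR_\p.
$$
Let $\EH$ be the algebra of Section 3 for the local ring $R_\p$.
By Lemma \ref{basic}(2), it equals $\bigoplus_i\Hom_{\ds(R)}(R/\p,\Sigma^iR/\p)_\p$.
So $B$ is a non-zero subalgebra of $\EH^0$ which is central in $\EH$.
By Theorem \ref{key}, every element of $B$ is a scalar plus a nilpotent; in the exceptional case this holds for its square.
Thus $B$ has exactly one prime, with residue field as stated.
This proves that $\pi$ is bijective, and the rest follows from Lemma \ref{basic}(3).
\end{proof}

We can now prove our first main theorem.

\begin{thm}\label{maintop}
Let $F:\ds(R)\to\ds(S)$ be a triangle equivalence.
There is a unique bijection $\varphi:\sing R\to\sing S$ such that
$$
\varphi(\ssupp_R(M))=\ssupp_S(F(M))\quad\mbox{for all }M\in\ds(R).
$$
It has the following properties.
\begin{enumerate}[\rm(1)]
\item
$\varphi$ is an isomorphism of partially ordered sets.
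\item
$F$ induces a triangle equivalence $\ds(R_\p)\cong\ds(S_{\varphi(\p)})$ for each $\p\in\sing R$.
\item
$\sing R$ is closed if and only if $\sing S$ is closed, and then $\varphi$ is a homeomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{points}, the composite
$$
\sing R\xrightarrow{\pi^{-1}}\XX(\ds(R))\xrightarrow{\cong}\XX(\ds(S))\xrightarrow{\pi}\sing S
$$
is a bijection with the required property.
Any such bijection matches the singular supports for $R$ with those for $S$.
By Lemma \ref{basic}(4), $\V(\p)$ is the smallest singular support containing $\p$.
Hence
$$
\V(\varphi(\p))=\varphi(\V(\p))=\ssupp_S(F(R/\p)).
$$
This gives uniqueness and (1).
The functor $F$ matches $\X_\p$ with $\X_{\varphi(\p)}$, so (2) follows from Lemma \ref{basic}(2).
Finally, by Lemma \ref{basic}(4), the singular locus is closed if and only if it is a singular support.
When this happens, its closed subsets are exactly the singular supports.
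This proves (3).
\end{proof}

For example, we can remove the hypothesis of Gorenstein isolated singularities from an application given in \cite[Section 4]{Mat1}.

\begin{cor}
Let $r,s\ge2$.
If $R[u]/(u^r)$ and $S[v]/(v^s)$ are singularly equivalent, then $\spec R$ and $\spec S$ are homeomorphic.
\end{cor}

\begin{proof}
No local ring of $R[u]/(u^r)$ is reduced.
So its singular locus is its whole spectrum, which is homeomorphic to $\spec R$.
The same holds for $S$, and Theorem \ref{maintop}(3) applies.
\end{proof}

The closedness hypothesis cannot be dropped.

\begin{ex}\label{nonclosed}
Let $k$ be a field, and let $R$ be the localization of $k[t_i^2,t_i^3\mid i\in\mathbb{N}]$ at the complement of the union of the primes $(t_i^2,t_i^3)$.
Hochster \cite{Hoc} showed that $R$ is a one-dimensional noetherian domain whose maximal ideals are $\m_i=(t_i^2,t_i^3)R$.
The rings $R_{\m_i}$ are singular, and they are all isomorphic, by permuting the variables.

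Every singular support is a proper closed subset of $\spec R$, hence finite.
So localization defines a functor
$$
\ds(R)\to\bigoplus_{i\in\mathbb{N}}\ds(R_{\m_i}).
$$
Each Hom module of $\ds(R)$ is killed by a non-zero ideal, and so is the direct sum of its localizations at the $\m_i$.
Thus the functor is fully faithful.
A finitely generated $R_{\m_i}$-module has a free submodule with quotient of finite length, and this quotient is a finitely generated $R$-module supported at $\m_i$.
Thus the functor is dense.
It follows that
$$
\ds(R\times R)\cong\ds(R)\times\ds(R)\cong\ds(R).
$$
However, $\sing R$ is an infinite set with the cofinite topology, so it is connected, whereas $\sing(R\times R)$ is not.
\end{ex}

\begin{rem}\label{sober}
The classifying support data of \cite{Mat1} live, by definition, on noetherian sober spaces.
Such a space is a finite union of closures of points.
Hence, if $\sing R$ (or, for a local ring, $\sing R\setminus\{\m\}$) is sober, then $\sing R$ is closed.
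So Theorem \ref{maintop}(3) covers every case to which the argument of \cite{Mat1} applies.
We do not know whether there are {\it local} rings behaving as in Example \ref{nonclosed}.
\end{rem}

\section{Reconstruction of the seminormalization and the multiplicities}
In this section, assume that $\sing R$ is closed.
Write $\sing R=\spec A$ with $A$ reduced, and put $\ZB:=\ZB(\ds(R))$.

Recall that a morphism of schemes is a {\it universal homeomorphism} if it is integral and bijective with purely inseparable residue field extensions.
Such a morphism induces an isomorphism of absolute weak normalizations.
If its residue field extensions are trivial, it induces an isomorphism of seminormalizations; see \cite{Swa} and \cite[Section 0EUK]{Sta}.

\begin{thm}\label{uh}
One has $\spec\ZB=\XX(\ds(R))$, and $R\to\ZB$ induces an inclusion $A\subseteq\ZB$.
The morphism $\spec\ZB\to\sing R$ is a universal homeomorphism.
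It induces isomorphisms on all residue fields of characteristic different from $2$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(4), there is an object $M$ with $\ssupp_R(M)=\sing R$.
By Theorem \ref{points}, $\sig(M)=\XX(\ds(R))$.
Thus $A\to\ZB$ is obtained from the integral extension $R/I\subseteq\ZZ(\ds(R))/\ann M$ in the proof of Lemma \ref{basic}(3) by passing to reduced rings.
The remaining assertions are contained in Theorem \ref{points}.
\end{proof}

\begin{cor}\label{sn}
If $R$ and $S$ are singularly equivalent, then $\sing R$ and $\sing S$ have isomorphic absolute weak normalizations.
If no point of $\sing R$ has residue characteristic $2$, then they have isomorphic seminormalizations.
\end{cor}

\begin{proof}
The locus $\sing S$ is closed by Theorem \ref{maintop}.
Theorem \ref{uh} gives universal homeomorphisms $\sing R\leftarrow\spec\ZB\to\sing S$.
Under the additional hypothesis, no residue field of these three schemes has characteristic $2$, so both morphisms preserve residue fields.
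\end{proof}

\begin{rem}
\begin{enumerate}[\rm(1)]
\item
The coordinate ring of the singular locus of a normal affine toric variety is the limit of the normal rings of the orbit closures it contains.
It is therefore seminormal \cite{Swa}.
So, in characteristic different from $2$, singularly equivalent normal toric rings have isomorphic singular loci.
This includes the main theorem of \cite{CZ}.
\item
The exception at $2$ is necessary.
Let $K'=K(\sqrt a)$ be an inseparable quadratic field extension, and let $R=K[[x,y]]/(y^2+ax^2)=K+xK'[[x]]$.
A maximal Cohen--Macaulay $R$-module without free summands is a module over $\End_R(\m)=K'[[x]]$, and is free over that ring.
The stable endomorphism ring of $K'[[x]]$ is $K'$, and the shift acts on it by a $K$-automorphism, hence trivially.
By \cite{Buc}, $\ds(R)$ is $\fmod K'$ with identity shift and split triangles.
Thus $R$ is singularly equivalent to $K'[u]/(u^2)$.
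The singular loci are $\spec K$ and $\spec K'$.
They are not isomorphic if $K=\overline{\mathbb{F}}_2(s,t)$ and $K'$ is the function field of a K3 surface, which is possible by \cite{Shi}.
\end{enumerate}
\end{rem}

Seminormalization does not distinguish a cusp from a line.
The singularity category does, because of the following estimate.

\begin{prop}\label{val}
Assume that $R$ contains a field of characteristic different from $2$.
Let $\rho:\ZB\to V$ be a homomorphism to a complete discrete valuation ring, let $P$ be the preimage of the maximal ideal, and put $\m=\pi(P)$.
Then $\rho(P)\subseteq\m V$.
\end{prop}

\begin{proof}
Put $\p=\pi(\Ker\rho)\in\sing R$.
If $\p=\m$, then $\Ker\rho=P$ and there is nothing to prove.
So assume that $\p\ne\m$, and write $\m V=\varpi V$ with $\varpi\neq0$.
Let $K$ be the fraction field of $V$.
Let $z\in\ZZ(\ds(R))$ represent an element of $P$, and put $\lambda=\rho(z)$.
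By the proof of Theorem \ref{points}, $\lambda$ lies in $\kappa(\p)\subseteq K$, and
\begin{enumerate}[\rm(i)]
\item $z$ is nilpotent on $\kappa(\m)\in\ds(R_\m)$;
\item $z-\lambda$ is nilpotent on $\kappa(\p)\in\ds(R_\p)$.
\end{enumerate}
We deduce $\lambda\in\varpi V$ from these two properties alone.
Hence we may assume that $(R,\m,k)$ is local.

Levin \cite{Lev} proved that, for a finitely generated module $N$ and all $s\gg0$, the map $\Tor^R_*(\m^{s+1}N,k)\to\Tor^R_*(\m^sN,k)$ is zero in every degree.
Put $M=\m^s(R/\p)$ with $s\gg0$.
Then $M_\p=\kappa(\p)$, and dualizing Levin's theorem shows that
\begin{equation}\label{levin}
\Ext_R^*(M/\m M,k)\to\Ext_R^*(M,k)
\end{equation}
is surjective.
Its source is a finite direct sum of copies of $E$.
The map is left $E$-linear, and it commutes with $z^*$ in high degrees by the naturality of $z$.

Let $(G,d)$ be the minimal free resolution of $M$.
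Put
$$
C:=\Hom_R(G,V),\qquad H^j:=\mathsf{H}^j(C\otimes_VK)=\Ext^j_{R_\p}(\kappa(\p),\kappa(\p))\otimes_{\kappa(\p)}K\ne0.
$$
Then $C^j/\varpi C^j=\Ext^j_R(M,k)\otimes_kV/\varpi V$.
In high degrees $z$ induces a chain endomorphism $z^*$ of $C$.
By (ii), its only eigenvalue on $H^j$ is $\lambda$ for $j\gg0$.
We use the following observation.
\begin{itemize}
\item[$(*)$]
Let $\theta$ be an endomorphism of $C^j$ which preserves cocycles and coboundaries and has image in $\varpi C^j$.
Then the eigenvalues of $\varpi^{-1}\theta$ on $H^j$ are integral over $V$.
\end{itemize}
Indeed, they are among the eigenvalues of a matrix over $V$.

\smallskip\noindent
Case 1: $R$ is not a hypersurface.

By (i) and Theorem \ref{key}(1), $z^*$ vanishes on $E^j$ for $j\gg0$.
By \eqref{levin}, it vanishes on $\Ext_R^j(M,k)$.
Now $(*)$ for $\theta=z^*$ gives $\lambda\in\varpi V$.

\smallskip\noindent
Case 2: $R$ is a hypersurface.

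Write $\widehat R=k[[y_1,\ldots,y_e]]/(f)$ with $f\in(y_1,\ldots,y_e)^2$.
The map $R\to V$ extends to $\widehat R$.
Let $\xi_1,\ldots,\xi_e$ be the basis of $L^1=(\m/\m^2)^*$ dual to the variables.
Choose the variables so that $\xi_{r+1},\ldots,\xi_e$ is a basis of the space $W$ of Theorem \ref{key}.

Lift the matrices of $d$ to matrices $\tilde d$ over the power series ring, and write $\tilde d^2=f\tau$.
Then $\tilde d\tau=\tau\tilde d$.
Let $\chi$ and $D_i$ be the operators on $C$, of degrees $2$ and $1$, given by $\tau$ and by $\partial_i\tilde d$, where $\partial_i=\partial/\partial y_i$.
The kernel of $\widehat R\to V$ lies over $\p$, so it is a singular prime.
Hence $f$ belongs to the second symbolic power of the corresponding prime of the power series ring, and each $\partial_if$ maps to zero in $V$.
Differentiate $\tilde d^2=f\tau$ once and twice, and $\tilde d\tau=\tau\tilde d$ once.
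We find that $D_i$ anticommutes with the differential of $C$, and that on cohomology
\begin{equation}\label{cliff}
D_i\chi=\chi D_i,\qquad D_iD_l+D_lD_i=(\partial_i\partial_lf)\chi.
\end{equation}

Modulo $\m$, the same matrices give familiar operators on $\Ext_R^*(M,k)$; see \cite{Eis,Sjo,AS}.
Up to sign, $D_i$ is multiplication by $\xi_i$.
The operator $\chi$ is the Eisenbud operator; it is multiplication by a generator $x$ of $L^2$, and it is bijective in high degrees.
Moreover, $[\xi_i,\xi_l]=\pm(\partial_i\partial_lf)(0)\,x$.
It follows that $\chi:C^j\to C^{j+2}$ is an isomorphism for $j\gg0$, and that $\partial_i\partial_lf$ maps into $\varpi V$ for $i,l>r$.

By (i) and Theorem \ref{key}(2), for $n\gg0$ the element $w=x^nz_k$ is a $k$-linear combination of monomials $x^{n-b}\xi_{i_1}\cdots\xi_{i_{2b}}$ with $b\ge1$ and $r<i_1<\cdots<i_{2b}$.
For $a\in E^j$ and $j\gg0$ we have $x^nz^*(a)=x^naz_k=wa$.
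By \eqref{levin}, the identity $x^nz^*(a)=wa$ holds for $a\in\Ext_R^j(M,k)$ as well.
Fix $j\gg0$.
Then on $C^j$ we have $z^*\equiv T\pmod\varpi$, where $T$ is a $k$-linear combination of operators
$$
\chi^{-b}D_{i_1}\cdots D_{i_{2b}}\qquad(b\ge1,\ r<i_1<\cdots<i_{2b}).
$$
By $(*)$, the trace of $z^*-T$ on $H^j$ belongs to $\varpi V$.

Let $\Gamma\subseteq\End_K(H^j)$ be the $V$-span of the finitely many operators
$$
(\varpi\chi)^{-b}D_{i_1}\cdots D_{i_{2b}}\qquad(b\ge0,\ r<i_1<\cdots<i_{2b}).
$$
By \eqref{cliff} and the invertibility of $2$, it is a subalgebra.
Hence its elements are integral over $V$, and their traces lie in $V$.
As $T$ acts on $H^j$ by an element of $\varpi\Gamma$, its trace lies in $\varpi V$.
Therefore $\lambda\dim_KH^j\in\varpi V$.
Finally, $R_\p$ is a singular hypersurface, so the Poincar\'e series of $\kappa(\p)$ is $(1+t)^{e'}/(1-t^2)$ with $e'\ge1$.
Thus $\dim_KH^j=2^{e'-1}$ is a unit of $V$, and $\lambda\in\varpi V$.
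\end{proof}

We write $e(-)$ for the Hilbert--Samuel multiplicity.

\begin{thm}\label{mult}
Let $R$ and $S$ be singularly equivalent excellent rings containing fields of characteristic different from $2$.
Then for every $\p\in\sing R$,
$$
e(\mathcal{O}_{\sing R,\,\p})=e(\mathcal{O}_{\sing S,\,\varphi(\p)}),
$$
and one of these two local rings is regular if and only if the other is.
If $\sing R$ is regular, then $\sing R\cong\sing S$ as schemes.
\end{thm}

\begin{proof}
By Theorem \ref{uh}, the reduced ring $\ZB$ lies between $A$ and its normalization.
As $A$ is excellent, $\ZB$ is finite over $A$.
Let $P$ be the unique prime over $\p$, so that $\ZB_P=\ZB\otimes_AA_\p$.
By Proposition \ref{val} and the valuative criterion for integral dependence \cite[Section 6.8]{HS}, $\p\ZB_P$ is a reduction of $P\ZB_P$.
The finite extension $A_\p\subseteq\ZB_P$ is birational and preserves the residue field.
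Hence
$$
e(A_\p)=e(\p\ZB_P;\ZB_P)=e(\ZB_P).
$$
The same formula holds for $S$, with the same ring $\ZB_P$.
This proves the equality of multiplicities.

If $A_\p$ is regular, then $\mathcal{O}_{\sing S,\varphi(\p)}$ is reduced with irreducible spectrum.
So it is an excellent local domain of multiplicity one, and is regular by \cite[Theorem 40.6]{Nag}.
The converse follows by symmetry.
Regular schemes are seminormal, so the last assertion follows from Corollary \ref{sn}.
\end{proof}

\section{Singular equivalences which change the scheme structure}
Fix a field $k$, acting centrally on all bimodules.
Let $Q$ be a finitely generated regular commutative $k$-algebra.
Let $N$ be a bounded complex of $Q$-bimodules whose homology is finitely generated as a left module.
The trivial extension $\Lambda=Q\ltimes N$ is a dg algebra with $N^2=0$.
A left dg $\Lambda$-module is a pair $(U,\mu)$, where $U$ is a complex of $Q$-modules and $\mu:N\otimes_QU\to U$ is a $Q$-linear chain map with $\mu\circ(1\otimes\mu)=0$.

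Define $\ds(\Lambda)$ to be the derived category of dg modules with finitely generated total homology over $Q$, modulo $\thick\Lambda$.
When $N$ is a $Q$-module, this is the usual singularity category.
A quasi-isomorphism $N\to N'$ of complexes of bimodules gives a quasi-isomorphism of dg algebras, and hence an equivalence $\ds(Q\ltimes N)\cong\ds(Q\ltimes N')$.

The following lemma is a dg version of a theorem of X.-W.~Chen \cite{Che} on artin algebras.

\begin{lem}\label{swap}
Let $Q$ and $B$ be finitely generated regular commutative $k$-algebras.
Let $X$ and $Y$ be bounded complexes of $Q$-$B$-bimodules and of $B$-$Q$-bimodules, respectively.
Assume that, on each side, their terms are projective and their homology is finitely generated.
Then
$$
\ds(Q\ltimes(X\otimes_BY))\cong\ds(B\ltimes(Y\otimes_QX)).
$$
\end{lem}

\begin{proof}
Put $N=X\otimes_BY$, $\Lambda=Q\ltimes N$ and $\Lambda'=B\ltimes(Y\otimes_QX)$.
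Define functors from dg $\Lambda'$-modules to dg $\Lambda$-modules and back by
$$
\Phi(U,\mu)=(X\otimes_BU,1\otimes\mu),\qquad\Psi(U,\mu)=(Y\otimes_QU,1\otimes\mu).
$$
They preserve quasi-isomorphisms, shifts and cones.
Over $Q$ or $B$, a complex with finitely generated total homology is perfect.
Hence $X\otimes_B-$ and $Y\otimes_Q-$ preserve this finiteness condition; in particular, both singularity categories are defined.
Moreover, $\Phi(\Lambda')=\Lambda\otimes_QX$ belongs to $\thick\Lambda$, and similarly $\Psi(\Lambda)\in\thick\Lambda'$.
So $\Phi$ and $\Psi$ induce triangle functors between the singularity categories.

Let $\varepsilon$ be the autoequivalence $(U,\mu)\mapsto(U,-\mu)$, which comes from an automorphism of $\Lambda$.
For a dg $\Lambda$-module $(U,\mu)$, there is a natural exact sequence of dg $\Lambda$-modules
$$
0\to(N\otimes_QU,-1\otimes\mu)\xrightarrow{\binom{-\mu}{1}}\Lambda\otimes_QU=U\oplus(N\otimes_QU)\xrightarrow{(1,\,\mu)}U\to0.
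$$
Its first term is $\varepsilon\Phi\Psi(U,\mu)$.
When $U$ is perfect over $Q$, the middle term lies in $\thick\Lambda$.
Therefore $\varepsilon\Phi\Psi\cong\Sigma^{-1}$ on $\ds(\Lambda)$, and $\Phi\Psi$ is an equivalence.
By symmetry so is $\Psi\Phi$.
Thus $\Phi$ is an equivalence.
\end{proof}

For rings $A\subseteq B$, the {\it strict closure} of $A$ in $B$, in the sense of Lipman \cite{Lip}, is the subring
$$
A_B^*:=\{b\in B\mid b\otimes1=1\otimes b\mbox{ in }B\otimes_AB\}.
$$

\begin{thm}\label{strict}
Let $B$ be a finitely generated regular commutative $k$-algebra.
Let $A\subseteq A'$ be subalgebras such that $B$ is finite over $A$ and $A'\subseteq A^*_B$.
Then there are singularly equivalent finitely generated commutative $k$-algebras $R$ and $S$ with $\sing R\cong\spec A$ and $\sing S\cong\spec A'$ as schemes.
\end{thm}

\begin{proof}
By the Artin--Tate lemma, we can write $A=k[a_1,\ldots,a_m]$ and $A'=k[a_1,\ldots,a_n]$ with $m\le n$.
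Put $Q=k[y_1,\ldots,y_n]$.
Let $\mathbf b=(b_1,\ldots,b_n)$ be a sequence in $B$ such that $B$ is finite over $k[\mathbf b]$.
Regard $B$ as a $Q$-module through $y_i\mapsto b_i$, and put $R_{\mathbf b}:=Q\ltimes B$.
Its local rings are $Q_\p\ltimes B_\p$ for $\p\in\spec Q$, and such a ring is regular exactly when $B_\p=0$.
Hence $\sing R_{\mathbf b}\cong\spec k[\mathbf b]$.

The Koszul complex over $Q\otimes_kB$ on the elements $y_i\otimes1-1\otimes b_i$ is a free resolution of $B$.
Call it $X$ as a complex of $Q$-$B$-bimodules, and $Y$ as a complex of $B$-$Q$-bimodules.
There are quasi-isomorphisms of complexes of bimodules
$$
X\otimes_BY\to B,\qquad Y\otimes_QX\to B\otimes_QX=K_{\mathbf b},
$$
where $K_{\mathbf b}$ is the Koszul complex over $B\otimes_kB$ on the elements $\delta(b_i):=b_i\otimes1-1\otimes b_i$.
Lemma \ref{swap} yields
$$
\ds(R_{\mathbf b})\cong\ds(B\ltimes K_{\mathbf b}).
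$$

Now take $\mathbf b=(a_1,\ldots,a_m,0,\ldots,0)$ and $\mathbf b'=(a_1,\ldots,a_n)$.
The kernel of $B\otimes_kB\to B\otimes_AB$ is generated by $\delta(a_1),\ldots,\delta(a_m)$.
By hypothesis it contains $\delta(a_i)$ for $i>m$.
So the sequences $\delta(\mathbf b)$ and $\delta(\mathbf b')$ differ by a unipotent matrix over $B\otimes_kB$, and $K_{\mathbf b}\cong K_{\mathbf b'}$.
Therefore $R=R_{\mathbf b}$ and $S=R_{\mathbf b'}$ are singularly equivalent.
\end{proof}

\begin{ex}\label{345}
Let $B=k[t]$, $A=k[t^3,t^4]$ and $A'=k[t^3,t^4,t^5]$.
In $B\otimes_AB$ we have
$$
t^5\otimes1=t\otimes t^4=t^4\otimes t=1\otimes t^5,
$$
so Theorem \ref{strict} applies.
Explicitly, $R$ and $S$ are the two rings $k[y_1,y_2,y_3]\ltimes k[t]$ in which $(y_1,y_2,y_3)$ acts on $k[t]$ as $(t^3,t^4,0)$ and as $(t^3,t^4,t^5)$.
The scheme $\sing R$ is a plane curve, while $\sing S$ has embedding dimension three at the origin.
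This proves Theorem \ref{introex}.
Localizing by Theorem \ref{maintop}(2) gives an example with local rings.
\end{ex}

\begin{rem}
The rings in Example \ref{345} are neither reduced nor Cohen--Macaulay.
We do not know whether singularly equivalent {\it Gorenstein} algebras of finite type over $\mathbb{C}$ always have isomorphic reduced singular loci.
\end{rem}

\end{document}
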